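\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oi}{\Omega_i}
\newcommand{\Oe}{\Omega_e}
\newcommand{\rt}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\divg}{\operatorname{div}_\Gamma}
\newcommand{\rotg}{\operatorname{curl}_\Gamma}
\newcommand{\Rotg}{\overrightarrow{\operatorname{curl}}_\Gamma}
\newcommand{\grag}{\nabla_\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\mathbf H}
\newcommand{\err}{\operatorname{err}}
\newcommand{\vt}{\vartheta}

\title{Stability and accuracy at all orders of the natural impedance conditions for electromagnetic scattering from good conductors}
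\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the Generalized Impedance Boundary Conditions (GIBCs) obtained, for the time harmonic Maxwell equations, by truncating the expansion of the surface impedance of a conductor in powers of the skin depth $\delta$. Haddar, Joly and Nguyen justified these ``natural'' conditions up to order $2$. At order $3$ absorption is lost, and they replaced the condition by a regularized one. We prove that no modification is needed at any order: on a smooth conductor, the natural condition of order $k$ is well posed for $\delta\le\delta_k$ and its error is $O(\delta^{k+1})$. On an analytic conductor the error is at most $(Ck\delta)^{k+1}$, and one can take $\delta_k$ of size $k^{-5/2}\log k$. This threshold is optimal, as spurious resonances on the sphere show. Adding one differential term restores absorption, enlarges the range to $\delta\le c/k$ and yields an error $e^{-c/\delta}$.

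\medskip\noindent\textbf{Key-words:} GIBC, skin effect, Maxwell's equations, boundary layers, Rytov expansion, spurious resonances.
\end{abstract}

\section{Introduction}

An impedance condition removes a penetrable obstacle from a scattering problem, at the price of a relation between the tangential fields on its surface. For a good conductor this relation is almost local, because the field only enters a layer whose width is the skin depth $\delta$. The exact relation has an expansion in powers of $\delta$ whose coefficients are surface differential operators. Its first term is the Leontovich condition. The next ones go back to Rytov \cite{Ry}; see also \cite{SV,ABV}. Stopping at the power $\delta^k$ defines the \emph{natural} GIBC of order $k$.

The rigorous analysis of these conditions is due to Haddar, Joly and Nguyen, for scalar waves in \cite{HJN0} and for Maxwell's equations in \cite{HJN}. The main theorem of \cite{HJN} gives well-posedness and an error $O(\delta^{k+1})$ for the natural conditions with $k\le2$. For $k=3$ the boundary operator has no sign. The well-posedness of the natural condition is left open there, and the theorem is proved for a substitute containing two surface resolvents.

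Expansions of the exact solution at any order were further studied in \cite{CDP,CDFP}. Chaulet \cite{Ch} analyzed second order surface operators through an equation on the boundary. We borrow this formulation, but his uniqueness theorem assumes the absorption property that fails here. Conditions of low order are treated in the time domain in \cite{NN,NKL} and for magnetic conductors in \cite{Pe}. The recent analysis of a related plasmonic model in \cite{ALRY} also works with regularized conditions. We know of no convergence result for the natural Maxwell conditions with $k\ge3$, nor of estimates for them that are explicit in $k$.

Our purpose is to justify the natural conditions at every order and to find how large $k$ may be for a given $\delta$. There are two difficulties.
\begin{itemize}
\item Without absorption, energy estimates do not give uniqueness. We show instead that the sum of the symbols of the exterior impedance and of the truncated flat impedance never vanishes. This uses the phase $\pi/4$ of the skin effect. The margin is uniform in $k$, except when $k\equiv0$ or $7\pmod 8$.
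\item The curvature terms must be smaller than this margin, so that a loss of $C^k$ in their estimate is not acceptable. We solve the boundary layer equations in a normed algebra of truncated power series, and find that the relative size of these terms is $O(\delta k^{3/2})$.
\end{itemize}

Section \ref{s:model} describes the model and gives uniform estimates for its solution. The results are stated in Section \ref{s:main}. The GIBCs are constructed in Section \ref{s:formal} and their consistency is proved in Section \ref{s:trunc}. Section \ref{s:analysis} contains the stability analysis and the proofs of the theorems. A lemma on weighted norms is postponed to the Appendix.

\section{The physical model}\label{s:model}

We keep the setting of \cite{HJN}. Let $\Omega\subset\R^3$ be a smooth, bounded, simply connected domain with connected boundary. The conductor $\Oi\Subset\Omega$ is a domain with connected complement and $C^\infty$ boundary $\Gamma$, and $\Oe=\Omega\setminus\overline{\Oi}$. The unit normal $n$ points out of $\Oe$. For a frequency $\omega>0$, the exact field solves
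\begin{equation}\label{exact}
\begin{cases}
(i\varepsilon\omega+\sigma)E^\delta-\rt H^\delta=f,\quad i\omega H^\delta+\rt E^\delta=0&\text{in }\Omega,\\
E^\delta_T-H^\delta\times n=g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $V_T=n\times(V\times n)$, $(\varepsilon,\sigma)=(1,0)$ in $\Oe$, and $(\varepsilon,\sigma)=(\varepsilon_r,1/(\omega\delta^2))$ in $\Oi$, with $\varepsilon_r>0$. The data $f\in L^2(\Omega)^3$ and $g\in L^2_t(\partial\Omega)$ are fixed, and $f$ vanishes near $\overline{\Oi}$. We set
\[
h=\delta e^{-i\pi/4},\qquad \kappa=\varepsilon_r\omega^2,\qquad \gamma^2=i\delta^{-2}-\kappa=h^{-2}(1-\kappa h^2).
\]
Points of $\Oi$ near $\Gamma$ are written $x_\Gamma+\nu n$ with $\nu>0$. The curvature tensor is $\cC=\grag n$, and $\cH=\frac12\operatorname{tr}\cC$ is the mean curvature. On $\Gamma$, a smooth field $V$ satisfies
\begin{align}
\dv V&=\divg V_T+2\cH\,V\cdot n+n\cdot\partial_\nu V,\label{div}\\
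\rt V\times n&=(\partial_\nu V)_T+\cC V_T-\grag(V\cdot n).\label{rot}
\end{align}

\subsection{Reduction to an equation on $\Gamma$}

Let $L$ be the nonnegative self-adjoint operator on $L^2(\Gamma)^3$ defined, for $u$ tangential and $p$ scalar, by
\[
L(u+pn)=(\Rotg\rotg-\grag\divg)u-(\Delta_\Gamma p)\,n .
\]
We identify $pn$ with $p$, so that $L$ commutes with $\grag$ and $\divg$. Let $P_2$ be the orthogonal projector of $L^2_t(\Gamma)$ onto the range of $\Rotg$, and let $P_1=1-P_2$. Put
\[
s_1(\lambda)=(1+\lambda)^{-1/2},\qquad s_2(\lambda)=-\omega^{-2}(1+\lambda)^{1/2},\qquad S_0=s_1(L)P_1+s_2(L)P_2 .
\]
The trace space $X=H^{-1/2}(\rotg,\Gamma)$ has the equivalent norm given by $\|u\|_X^2=\sum_{\alpha=1}^2\||s_\alpha(L)|^{1/2}P_\alpha u\|_{L^2}^2$. Its dual is $X'=H^{-1/2}(\divg,\Gamma)$.

In $\Oe$ we always consider fields in $H(\rt,\Oe)$ whose tangential traces on $\partial\Omega$ are in $L^2$. The equations (\ref{exact}) in $\Oe$ and on $\partial\Omega$ are well posed when $E\times n\in X'$ is prescribed on $\Gamma$ \cite[Ch.~4]{Mo}. By the symmetry $(E,H)\to(H,-E)$, they are also well posed when $H_T\in X$ is prescribed. For $f=g=0$ and $H_T=u$, set $Su=(i\omega)^{-1}E\times n$. Then $S:X\to X'$ is an isomorphism, depending continuously on $\omega$. For the data $f,g$ and $H_T=0$, set $F=-(i\omega)^{-1}E\times n$.

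In $\Oi$, let $H$ solve $\rt\rt H+\gamma^2H=0$ with $H_T=u$, and set $Z^\delta u=-\gamma^{-2}\rt H\times n$. Green's formula gives
\begin{equation}\label{Zform}
\langle Z^\delta u,V_T\rangle=\int_{\Oi}H\cdot\overline V+\gamma^{-2}\rt H\cdot\rt\overline V,\qquad V\in H(\rt,\Oi).
\end{equation}
The exact field satisfies $E^\delta\times n+i\omega Z^\delta H^\delta_T=0$ on $\Gamma$. Thus (\ref{exact}) is equivalent to the following equation for $u^\delta=H^\delta_T|_\Gamma$:
\begin{equation}\label{surf}
(S+Z^\delta)u^\delta=F .
\end{equation}

\begin{lemma}\label{l:S}
Let $S_1=S-S_0$. Then $(1+L)^{1/2}S_1:X\to X'$ is bounded, locally uniformly in $\omega$.
\end{lemma}

\begin{proof}
The Dirichlet-to-Neumann map of the Laplacian differs from $(1-\Delta_\Gamma)^{1/2}$ by a pseudodifferential operator of order $0$ \cite[Ch.~7, \S11]{Ta}. A function $v\in L^2(\Oe)$ with $\Delta v\in L^2(\Oe)$ is the sum of a harmonic function and an element of $H^2\cap H^1_0$. Hence $v$ and $\partial_nv-(1-\Delta_\Gamma)^{1/2}v$ are bounded in $H^{-1/2}(\Gamma)$ by $C(\|v\|_{L^2}+\|\Delta v\|_{L^2})$.

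By density we may take $u$ smooth. Apply the above bound to the Cartesian components of $V=E$ and $V=H$, where $(E,H)$ defines $Su$. Since $\dv V=0$, (\ref{div}) gives
\[
\|\divg V_T+(1-\Delta_\Gamma)^{1/2}(V\cdot n)\|_{H^{-1/2}}\le C\|u\|_X .
\]
Maxwell's equations give $\divg Su=-H\cdot n$ and $\rotg u=i\omega E\cdot n$. Moreover $\rotg Su=-(i\omega)^{-1}\divg E_T$. Therefore $\|\divg S_1u\|_{H^{1/2}}+\|\rotg S_1u\|_{H^{-1/2}}\le C\|u\|_X$, which proves the lemma.
\end{proof}

\subsection{Uniform regularity of the exact trace}

\begin{lemma}\label{l:reg}
There is $\delta_0>0$ such that $(u^\delta)_{\delta\le\delta_0}$ is bounded in every $H^s_t(\Gamma)$. If $\Gamma$ is analytic, $e^{a\sqrt L}u^\delta$ is bounded in $L^2_t(\Gamma)$ for some $a>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $S+Z^\delta$ is uniformly invertible. For small $\delta$, the form (\ref{Zform}) multiplied by $e^{i\pi/4}$ is uniformly bounded and coercive for the norm $\|V\|_{L^2}+\delta\|\rt V\|_{L^2}$. Hence $\|Z^\delta\|_{X\to X'}\le C$. If $u\in H^{1/2}_t(\Gamma)$, an $H^1$ extension of $u$ cut off at depth $\delta$ has norm at most $C\delta^{1/2}\|u\|_{H^{1/2}}$. So $Z^\delta$ and its adjoint are $O(\delta^{1/2})$ from $H^{1/2}_t(\Gamma)$ to $X'$.

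Since $P_2X\subset H^{1/2}_t(\Gamma)$, we get $S_0+Z^\delta=P_1(S_0+Z^\delta)P_1+S_0P_2+O(\delta^{1/2})$. Each of the two blocks is uniformly coercive, up to a phase, so $G=(S_0+Z^\delta)^{-1}$ is uniformly bounded. By Lemma \ref{l:S}, $S_0^{-1}S_1$ maps $X$ into $H^{1/2}_t(\Gamma)$. The claim follows from
\[
G(S+Z^\delta)=S_0^{-1}S-GZ^\delta S_0^{-1}S_1=S_0^{-1}S+O(\delta^{1/2}).
\]

\textbf{Step 2.} We use the parameter trick known from parabolic regularity theory \cite{An}. Let $\pi$ be the nearest point projection onto $\Gamma$. Let $\chi$ be a cut-off equal to $1$ near $\Gamma$ and supported in a thin collar where $f=0$. For small $y\in\R^3$,
\[
\Psi_y(x)=x+\chi(x)\big(\pi(\pi(x)+y)-\pi(x)\big)
\]
is a diffeomorphism of $\Omega$ preserving $\Oi$. Pulled back as $1$-forms by $\Psi_y$, the fields solve (\ref{exact}) with the same data, the terms of order zero being multiplied by $A_y=\det(D\Psi_y)D\Psi_y^{-1}D\Psi_y^{-T}$. Hence $(S_y+Z^\delta_y)\Psi_y^*u^\delta=F_y$, where $S_y,Z_y^\delta,F_y$ are defined as above for the new coefficients.

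The map $y\mapsto A_y\in L^\infty(\Omega)$ is smooth, it is analytic if $\Gamma$ is, and $A_0=I$. The interior and exterior forms are affine in $(A_y,A_y^{-1})$. At $y=0$ the first is uniformly coercive, and the second is invertible and independent of $\delta$. So $S_y,Z_y^\delta,F_y$ are smooth (respectively holomorphic) on a fixed neighbourhood of $y=0$, with bounds independent of $\delta$. By Step 1 the same holds for $y\mapsto\Psi_y^*u^\delta\in X$.

Let $\tilde u=u^\delta\circ\pi$. The field $\tilde u(\cdot+y)|_\Gamma$ is the product of $\Psi_y^*u^\delta$ by a smooth (respectively analytic) matrix. Hence $\|\partial^\mu\tilde u\|_{H^{-1/2}(\Gamma)}\le C_\mu$ for every multi-index $\mu$, with $C_\mu\le C^{|\mu|+1}\mu!$ in the analytic case. Tangential derivatives are combinations of Cartesian ones, so Sobolev's embedding gives bounds of the same form in $L^\infty(\Gamma)$. This proves the first assertion, and the second follows from Lemma \ref{l:app}(i).
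\end{proof}

\section{The main results}\label{s:main}

\subsection{The natural GIBCs of order $k$}

For smooth $u$, the field $Z^\delta u$ has an asymptotic expansion $\sum_{j\ge0}h^{j+1}Y_ju$ as $\delta\to0$ (Lemma \ref{l:cons}). This determines the operators $Y_j$. They are differential operators of order at most $2\lfloor j/2\rfloor$, constructed in Section \ref{s:formal}. The first ones are
\begin{equation}\label{Y012}
Y_0=1,\qquad Y_1=\cH-\cC,\qquad Y_2=\tfrac12\big(\cC^2-\cH^2+\kappa+\grag\divg+\Rotg\rotg\big).
\end{equation}
For $k\ge1$ we set $m=\lfloor(k-1)/2\rfloor$. The natural GIBC of order $k$ is
\begin{equation}\label{gibc}
E\times n+i\omega Z^{\delta,k}H_T=0\quad\text{on }\Gamma,\qquad Z^{\delta,k}=\sum_{j=0}^{k-1}h^{j+1}Y_j .
\end{equation}
For $k=1,2,3$, the operators $iZ^{\delta,k}$ are those denoted $\mathcal D^{\delta,1}$, $\mathcal D^{\delta,2}$ and $\mathcal D_0^{\delta,3}$ in \cite{HJN}.

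The \emph{approximate problem} consists of (\ref{gibc}) and of the equations (\ref{exact}) in $\Oe$ and on $\partial\Omega$. Its solution $(E^{\delta,k},H^{\delta,k})$ is sought with $H_T^{\delta,k}\in H^m_t(\Gamma)$, the variational space for an operator of order $2m$. We write
\[
\err(\delta,k)=\|E^\delta-E^{\delta,k}\|_{H(\rt,\Oe)}+\|H^\delta-H^{\delta,k}\|_{H(\rt,\Oe)} .
\]

\subsection{Well-posedness and error estimates}

\begin{theorem}\label{t:smooth}
Let $\Gamma$ be $C^\infty$. For every $k\ge1$ there are $\delta_k,C_k>0$ such that, for $\delta\le\delta_k$, the approximate problem has a unique solution and $\err(\delta,k)\le C_k\delta^{k+1}$.
\end{theorem}

\begin{theorem}\label{t:an}
Let $\Gamma$ be analytic. There are constants $c_*,C>0$, independent of $k$ and $\delta$, such that Theorem \ref{t:smooth} holds with
\[
C_k=(Ck)^{k+1},\qquad
\delta_k=\begin{cases}c_*\,k^{-5/2}\log k&\text{if }k\equiv0\text{ or }7\pmod 8,\\ c_*\,k^{-3/2}&\text{otherwise.}\end{cases}
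\]
The constant $c_*$ does not depend on $f,g$ and is locally uniform in $\omega$.
\end{theorem}

With the largest admissible $k$, the error is at most $\exp(-c\,\delta^{-2/3}\log(1/\delta))$ for small $\delta$. One might hope for a threshold $\delta_k$ independent of $k$. This is false, and the threshold $k^{-5/2}\log k$ can only be improved by a constant factor.

\begin{theorem}\label{t:sharp}
Let $\Oi$ be the unit ball, let $\Omega$ be a concentric ball, and let $\omega_0>0$. For all large $k\equiv0$ or $7\pmod8$ there are a frequency $\omega^{(k)}$ and a skin depth $\delta^{(k)}$, with
\[
\omega^{(k)}\to\omega_0,\qquad \delta^{(k)}\sim\frac{26}{\sqrt\pi}\,k^{-5/2}\log k\qquad(k\to\infty),
\]
for which the approximate problem of order $k$ with $f=g=0$ has a nonzero smooth solution.
\end{theorem}

\begin{remark}
We do not prove that the larger range $\delta\le c_*k^{-3/2}$, valid in the six other residue classes, is optimal.
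\end{remark}

\subsection{An exponentially accurate GIBC}

The resonances of Theorem \ref{t:sharp} are removed by adding one differential term.

\begin{theorem}\label{t:exp}
Let $\Gamma$ be analytic. There are $B,c,C>0$ such that the following holds whenever $k\ge1$ and $k\delta\le c$. The operator
\[
Z_+^{\delta,k}=Z^{\delta,k}+h\,(B\delta)^{2k}L^k
\]
is absorbing: $\operatorname{Re}\langle iZ_+^{\delta,k}u,u\rangle\ge\frac\delta2\|u\|^2_{L^2}$. The approximate problem with $Z_+^{\delta,k}$ in place of $Z^{\delta,k}$ has a unique solution with $H_T\in H^k_t(\Gamma)$, and its error is at most $(Ck\delta)^{k+1}$. In particular, for $c'>0$ small and $k=\lfloor c'/\delta\rfloor\ge1$, the error is at most $e^{-c'/\delta}$.
\end{theorem}

\noindent\textbf{Convention.} The smooth and analytic cases are proved together. If $\Gamma$ is analytic, all constants below are independent of $\delta$, of $k$, and of the parameters $K,N,\vt$ of the next section. If $\Gamma$ is only smooth, they may depend on $k$ and $K$.

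\section{Derivation of the GIBCs}\label{s:formal}

\subsection{Norms on formal series}

Fix an integer $K\ge1$ and a number $N\ge C_0K$, with $C_0$ as in Lemma \ref{l:app}. Set $\Lambda=\max(1,\sqrt L/N)$. For an operator $A$ and $0\le d\le4K$, let
\[
[A]_d=\sup\big\{\|\Lambda^sA\Lambda^{-s-d}\|_{L^2\to L^2}\ :\ |s|,|s+d|\le2K\big\}.
\]
Then $[A]_{d+1}\le[A]_d$, $[AA']_{d+d'}\le[A]_d[A']_{d'}$ and $[L]_2\le N^2$. Lemma \ref{l:app} gives $[A]_d\le CN^d$ for the differential operators of order $d$ built from the geometry of $\Gamma$.

We now regard $h$ as an indeterminate. For a series $A=\sum_jh^jA_j$ and $0<\vt\le1$, let
\[
\|A\|_\vt=\sum_{0\le j<K}(\vt/N)^j[A_j]_j,\qquad
\|A\|'_\vt=\sum_{1\le j<K}(\vt/N)^j[A_j]_{j-1},
\]
the second quantity being used only when $A_0=0$. The subscript is omitted if $\vt=1$. These are norms on series modulo $h^K$. The first is submultiplicative and is dominated by the second. Also $\|AA'\|'_\vt$ and $\|A'A\|'_\vt$ are at most $\|A\|'_\vt\|A'\|_\vt$.

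Write $(1-z)^{-1/2}=\sum_{j\ge0}c_jz^j$ and $(1-z)^{1/2}=1-\sum_{j\ge1}d_jz^j$. Then
\[
c_j=4^{-j}\tbinom{2j}{j}\sim(\pi j)^{-1/2},\qquad d_j=\frac{c_j}{2j-1},\qquad \sum_{q=1}^jd_q=1-c_j ,
\]
and $c_j\ge1/(2\sqrt j)$ for $j\ge1$. Let $R$ be the series $(1+h^2L)^{1/2}$. Since $\|h^2L\|_\vt\le\vt^2$, we have
\begin{equation}\label{R}
\|1-R\|_\vt\le1-\sqrt{1-\vt^2},\qquad \|1-R\|\le1-\frac1{2\sqrt K},\qquad\|R^{-1}\|\le2\sqrt K .
\end{equation}

\subsection{The interior profiles}

The Cartesian components of the interior field solve $(\Delta-\gamma^2)H=0$. Near $\Gamma$ we have $\Delta=\partial_\nu^2+b(\nu)\partial_\nu+\Delta(\nu)$, where $\Delta(\nu)$ is the Laplace--Beltrami operator of the parallel surface. Let $\sum\nu^pb_p$ and $\sum\nu^p\Delta_p$ be the Taylor series of $b(\nu)$ and $\Delta(\nu)$; note that $b_0=2\cH$. With $\nu=h\eta$, the equation becomes formally
\begin{equation}\label{prof}
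(-\partial_\eta^2+R^2)\Phi=\sum_{p\ge1}\cA_p\Phi,\qquad
\cA_p=h^p\eta^{p-1}b_{p-1}\partial_\eta+h^{p+2}\eta^p\Delta_p+\mathbf 1_{p=1}\,h^2W,
\end{equation}
where $W=\Delta_0+L+\kappa$ has order at most one. By Lemma \ref{l:app}, and Cauchy's estimates in $\nu$ in the analytic case,
\begin{equation}\label{Ap}
\|\cA_pA(\eta)\|'_\vt\le\big(C(1+|\eta|)/N\big)^p\big(\|A(\eta)\|_\vt+\|\partial_\eta A(\eta)\|_\vt\big).
\end{equation}

Call \emph{profile} a formal series whose coefficients are $e^{-\eta}$ times polynomials in $\eta$. The operator $-\partial_\eta^2+1$ maps $e^{-\eta}\eta\,\C[\eta]$ bijectively onto $e^{-\eta}\C[\eta]$. So (\ref{prof}) has exactly one profile solution with a given value at $\eta=0$. The operator valued solution with $\Phi(0)=1$ is $\Phi=\sum_{l\ge0}\Phi^{(l)}$, where $\Phi^{(0)}=e^{-\eta R}$ and, for $l\ge1$,
\begin{gather}
\Theta_l=\sum_{p=1}^l\cA_p\Phi^{(l-p)},\notag\\
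\Phi^{(l)}(\eta)=\frac1{2R}\Big(\int_0^\eta e^{-(\eta-\zeta)R}\Theta_l\,d\zeta+\int_\eta^\infty e^{-(\zeta-\eta)R}\Theta_l\,d\zeta-\int_0^\infty e^{-(\eta+\zeta)R}\Theta_l\,d\zeta\Big).\label{green}
\end{gather}
The integrals may be taken along any ray in the right half-plane. The series $\Phi^{(l)}$ is divisible by $h^l$, and
\begin{equation}\label{U}
-\partial_\eta\Phi(0)=R-U,\qquad U=\sum_{l\ge1}U^{(l)},\qquad U^{(l)}=\int_0^\infty e^{-\eta R}\Theta_l(\eta)\,d\eta .
\end{equation}

\begin{lemma}\label{l:prof}
Let $\phi\in\{0,\pi/4\}$ and assume that $r=\cos\phi-1+\sqrt{1-\vt^2}>0$. For $1\le l<K$ and $\arg\eta=\phi$,
\[
r^{-2}\|\Theta_l(\eta)\|'_\vt+r^{-1}\|\partial_\eta\Phi^{(l)}(\eta)\|'_\vt+\|\Phi^{(l)}(\eta)\|'_\vt\le\Big(\frac{Cl}{Nr^3}\Big)^le^{-r|\eta|/4}.
\]
\end{lemma}

\begin{proof}
By (\ref{R}), $\|e^{-\eta R}\|_\vt\le e^{-r|\eta|}$ on the ray, $\|R\|_\vt\le2$ and $\|R^{-1}\|_\vt\le1/r$. As in the usual proofs of the Cauchy--Kovalevskaya theorem, we lose a little in the weight at each step. For $0\le q\le l$ set
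\[
\xi_q=r\Big(\frac12-\frac q{4l}\Big),\qquad a_q=\sup_\eta e^{\xi_q|\eta|}\big(\|\Phi^{(q)}\|_\vt+\|\partial_\eta\Phi^{(q)}\|_\vt\big),\qquad \theta_q=\sup_\eta e^{\xi_q|\eta|}\|\Theta_q\|'_\vt ,
\]
the last for $q\ge1$. Then $a_0\le3$. Since $(1+|\eta|)e^{-r|\eta|/(4l)}\le4l/r$, (\ref{Ap}) gives $\theta_q\le\sum_{p=1}^q(Cl/(Nr))^pa_{q-p}$. Since $\xi_q\le r/2$, formula (\ref{green}) and its derivative give
\[
\|\Phi^{(q)}(\eta)\|'_\vt+r^{-1}\|\partial_\eta\Phi^{(q)}(\eta)\|'_\vt\le Cr^{-2}\theta_q\,e^{-\xi_q|\eta|}.
\]
As $r\le1$, we get $a_q\le Cr^{-2}\theta_q\le\sum_{p=1}^qx^pa_{q-p}$ with $x=C'l/(Nr^3)$. By induction the last sum is at most $3(2x)^q$. Take $q=l$.
\end{proof}

\subsection{Construction of the operators $Y_j$}

Split $U$ into tangential and normal blocks $U_{TT},U_{Tn},U_{nT},U_{nn}$; the series $R$ is block diagonal. For a tangential field $u$, define
\begin{equation}\label{Pi}
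\widetilde U=U_{nn}+hb_0,\qquad \Pi=(R-\widetilde U)^{-1}(h\divg+U_{nT}),\qquad \bH=\Phi(\eta)\big(u+(\Pi u)n\big).
\end{equation}
By (\ref{div}) and (\ref{U}), this choice of $\Pi$ is equivalent to $h\dv\bH=0$ at $\eta=0$. Now $h\dv\bH$ is a profile which solves the formal scalar equation $(\Delta-\gamma^2)v=0$. By uniqueness it vanishes identically. Hence $\bH$ formally solves $\rt\rt\bH+\gamma^2\bH=0$, with tangential trace $u$. By (\ref{rot}), $-\gamma^{-2}\rt\bH\times n=hYu$ on $\Gamma$, where
\begin{equation}\label{Y}
Y=\sum_{j\ge0}h^jY_j:=(1-\kappa h^2)^{-1}\big(R-U_{TT}-h\cC+(h\grag-U_{Tn})\Pi\big).
\end{equation}
We compare $Y$ with its flat counterpart
\[
Y^\flat=R+h^2\grag R^{-1}\divg=R^{-1}P_1+RP_2 .
\]
Since $R\Pi=h\divg+U_{nT}+\widetilde U\Pi$, we have
\begin{equation}\label{diff}
(1-\kappa h^2)(Y-Y^\flat)=\kappa h^2Y^\flat-U_{TT}-h\cC-U_{Tn}\Pi+h\grag R^{-1}(U_{nT}+\widetilde U\Pi).
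\end{equation}
The coefficient of $h^j$ is a differential operator of order at most $j$ in $R^{\pm1}$ and $\Pi$, and at most $j-1$ in $U$. So $Y_j-Y^\flat_j$ has order at most $j-1$. As $Y^\flat$ is even in $h$, the order of $Y_j$ is at most $2\lfloor j/2\rfloor$.

\begin{remark}
Let $\mathcal G$ be the Gaussian curvature. The first steps of the recursion give $R-U=1+h\cH+\frac12h^2(-\Delta_0-\kappa+\mathcal G-\cH^2)+O(h^3)$. With the identity $(-\Delta_0u)_T=(L+\cC^2-\mathcal G)u$, formula (\ref{Y}) then gives (\ref{Y012}), in agreement with \cite{HJN}.
\end{remark}

\section{Error estimates for the truncated impedance}\label{s:trunc}

In this section $K=k+1$ and $\vt=\frac12$, so that $r>\frac12$ on both rays of Lemma \ref{l:prof}. If $N\ge C_1K$ with $C_1$ large, that lemma shows that $\|\widetilde U\|_\vt$ is small. Together with (\ref{prof}), (\ref{Pi}) and (\ref{Y}), it gives
\begin{equation}\label{gev}
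\sum_{q=0}^2\|\partial_\eta^q\Phi(\eta)\|_\vt\le Ce^{-|\eta|/8}\quad(\arg\eta=\pi/4),\qquad [\Pi_j]_j+[Y_j]_j\le C(2N)^j\quad(j\le k).
\end{equation}

\begin{lemma}\label{l:cons}
Let $u$ range over a bounded set of smooth tangential fields. In the analytic case, assume that $e^{a\sqrt L}u$ is bounded in $L^2$ for some $a>0$. For $\delta\le\delta_0$ and $k\delta\le1$,
\[
\|(Z^\delta-Z^{\delta,k})u\|_{X'}\le(Ck\delta)^{k+1}.
\]
\end{lemma}

\begin{proof}
Take $N=C_2K$ with $C_2\ge C_1$, and $C_2\ge2/a$ in the analytic case. Then $\|\Lambda^{2K}u\|_{L^2}\le C$; in the analytic case this follows from $\Lambda\le e^{\sqrt L/N}$. By (\ref{gev}), the coefficients of $\bH=\sum h^j\bH_j$ satisfy, for $j\le k$, $q\le2$ and $\arg\eta=\pi/4$,
\begin{equation}\label{Hj}
e^{|\eta|/8}\|\partial_\eta^q\bH_j(\eta)\|_{H^2(\Gamma)}+\|Y_ju\|_{H^2(\Gamma)}\le CN^2(2N)^j .
\end{equation}
Give $h$ its value $\delta e^{-i\pi/4}$ and set $H^a=\chi\sum_{j\le k}h^j\bH_j(\nu/h)$, where $\chi$ is a fixed cut-off supported in a thin collar and equal to $1$ near $\Gamma$. Then $H^a_T=u$ on $\Gamma$.

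In the collar, $\mathcal M=h^2(\rt\rt+\gamma^2)$ is the sum of $1-\kappa h^2$ and of finitely many terms $A(x_\Gamma,\nu)h^{2-q}D\,\partial_\eta^q$. Here $q\le2$ and $D$ is a tangential operator of order at most $2-q$. When such a term acts on $h^j\bH_j$, expand $A$ in $\nu=h\eta$ with a remainder of order $p=\max(0,k-1-j+q)$, which is bounded by $C(C\nu)^p$. Treat $-\kappa h^2$ as a term with $q=0$. The retained terms are exactly those of total degree at most $k$ in $h$, and they cancel since $\bH$ is a formal solution. Each of the $O(k)$ remainders is bounded in $L^2(\Gamma)$ by
\[
CN^2(2N)^j\delta^{j+2-q}(C\delta|\eta|)^pe^{-|\eta|/8}\le(Ck\delta)^{k+1},
\]
because $|\eta|^pe^{-|\eta|/8}\le(8K)^p$ and $k+1\le j+2-q+p\le k+2$. The terms containing derivatives of $\chi$ are bounded by $C^ke^{-c/\delta}\le(Ck\delta)^{k+1}$. Thus $\|\mathcal MH^a\|_{L^2(\Oi)}\le(Ck\delta)^{k+1}$.

Let $H$ be the exact interior solution. The field $V=H-H^a$ satisfies $V_T=0$ and $\mathcal MV=-\mathcal MH^a$. Coercivity, and then the equation itself, give
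\[
\|V\|_{L^2}+\delta\|\rt V\|_{L^2}+\delta^2\|\rt\rt V\|_{L^2}\le C\|\mathcal MH^a\|_{L^2}.
\]
By the trace theorem, $\|\gamma^{-2}\rt V\times n\|_{X'}\le(Ck\delta)^{k+1}$. Finally (\ref{rot}) gives
\[
-\gamma^{-2}\rt H^a\times n-Z^{\delta,k}u=h^{k+1}Y_ku+\frac{h^{k+2}}{1-\kappa h^2}\Big(\grag(\bH_k(0)\cdot n)+\kappa Y_{k-1}u+\kappa hY_ku\Big).
\]
By (\ref{Hj}), this is at most $(Ck\delta)^{k+1}$ in $H^1_t(\Gamma)\subset X'$.
\end{proof}

\section{Stability analysis of the GIBCs}\label{s:analysis}

For a series $A$, let $A^{[k]}$ be the value of $\sum_{j<k}h^jA_j$ at $h=\delta e^{-i\pi/4}$. Thus $Z^{\delta,k}=hY^{[k]}$. For $\lambda\ge0$ we set $t=\delta^2\lambda$ and $\hat t=\max(1,t)$. We also set $M=m+1=\lceil k/2\rceil$, so that $k\equiv0$ or $7\pmod8$ if and only if $4\mid M$. Finally,
\[
\beta=\min\big(1,k^{-1}\log(1/\delta)\big)\quad\text{if }4\mid M,\qquad\beta=1\quad\text{otherwise}.
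\]

\subsection{The flat symbols}

Let $Q_1$ and $Q_2$ be the Taylor polynomials of degree $m$ of $(1-z)^{-1/2}$ and $(1-z)^{1/2}$. Then $h(Y^\flat)^{[k]}=\sum_\alpha z_\alpha(L)P_\alpha$ with $z_\alpha(\lambda)=hQ_\alpha(it)$. We introduce the weights
\[
w_\alpha(\lambda)=\delta\,k^{\frac12-\alpha}\,\hat t^{\,m},\qquad\alpha=1,2 .
\]

\begin{lemma}\label{l:symb}
There are $c,C,\delta_0>0$ such that, for $\delta\le\delta_0$, $k\delta\le1$, $\lambda\ge0$ and $\alpha=1,2$,
\[
|s_\alpha+z_\alpha|\ge c\,\beta\,(|s_\alpha|+w_\alpha).
\]
If $t\le1$, this holds with $1$ in place of $\beta$, and $|z_\alpha|\le C\delta$.
\end{lemma}

\begin{proof}
The numbers $c_j$ and $d_j$ are the moments of the measures
\[
d\mu_1=\pi^{-1}x^{-1/2}(1-x)^{-1/2}dx,\qquad d\mu_2=\pi^{-1}x^{-3/2}(1-x)^{1/2}dx
\]
on $(0,1)$. Summing the tails of the two series and continuing analytically, we get
\begin{equation}\label{tail}
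\begin{gathered}
z_1/\delta=(i+t)^{-1/2}-\rho_1,\qquad z_2/\delta=e^{-i\pi/4}(1-it)^{1/2}+\rho_2,\\
\rho_\alpha=e^{-i\pi/4}(it)^M\int_0^1\frac{x^M\,d\mu_\alpha}{1-ixt}.
\end{gathered}
\end{equation}
We have $|\rho_1|\le c_Mt^M$ and $|\rho_2|\le d_Mt^M$, whence $|z_\alpha|\le C\delta$ for $t\le1$.

The integral in (\ref{tail}) has an argument $\theta\in[0,\arctan t]$. The sum of its real and imaginary parts is at least $(1+t)^{-1}\int x^Md\mu_\alpha$. Hence
\begin{equation}\label{rho}
\arg\rho_\alpha=M\frac\pi2+\theta-\frac\pi4,\qquad|\rho_\alpha|\ge c\,k^{\frac12-\alpha}t^m\quad\text{for }t\ge1 .
\end{equation}
Moreover, $t^{-1}\tan\theta$ is the mean of $x$ for the measure $x^M(1+x^2t^2)^{-1}d\mu_\alpha$. Let $M\ge4$. Since $x^2/(1+x^2t^2)$ increases with $x$, Chebyshev's integral inequality bounds this mean from below by $\int x^{M-1}d\mu_\alpha/\int x^{M-2}d\mu_\alpha$. Therefore
\begin{equation}\label{tan}
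\tan\theta\ge\frac{2M-3}{2M-2}\,t\quad(\alpha=1),\qquad\tan\theta\ge\frac{2M-5}{2M-2}\,t\ge\Big(1-\frac2M\Big)t\quad(\alpha=2).
\end{equation}
We shall use that $|p-q|\ge(|p|+|q|)\sin(\varphi/2)$ when $p,q\in\C$ make an angle $\varphi\in[0,\pi]$.

\textbf{The case $\alpha=1$.} Let $A=s_1/\delta+(i+t)^{-1/2}$. Then $|A|\ge c(s_1/\delta+\hat t^{-1/2})$ and $-\frac\pi4+\frac12\arctan t\le\arg A\le0$. By (\ref{rho}), it suffices to prove that $|A-\rho_1|\ge c(|A|+|\rho_1|)$.

For $M\equiv1,2,3\pmod4$, the argument of $-\rho_1$ is respectively $\theta-\frac{3\pi}4$, $\theta-\frac\pi4$, $\theta+\frac\pi4$. In each case the angle between $A$ and $-\rho_1$ is at most $\frac{3\pi}4$, which gives the bound.

Let $4\mid M$. If $\theta<\frac\pi4$, then (\ref{tan}) gives $t<1+\frac1{2M-3}\le\frac65$. In that case
\[
|\rho_1|\le c_4\,e^{4/5}<0.61,\qquad|A|\ge(1+t^2)^{-1/4}>0.8 ,
\]
and the bound holds. If $\theta\ge\frac\pi4$, then $t\ge1$ and $\arg\rho_1\ge0\ge\arg A$. For $t\ge4$, (\ref{tan}) gives $\arg\rho_1\ge c$. For $1\le t\le4$ we have $s_1/\delta\le t^{-1/2}\le1$, so $\arg A\le-c$. The bound holds again.

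\textbf{The case $\alpha=2$.} Let now $A=|s_2|/\delta$. For small $\delta$ we have $A\ge\delta^{-1/2}$, and
\[
(s_2+z_2)/\delta=\rho_2-A+O(\delta A).
\]
The ratio $\delta/\beta$ is small, since $k\delta\le1$ and $\delta\le\delta_0$. By (\ref{rho}), it suffices to prove that $|\rho_2-A|\ge c\beta(A+|\rho_2|)$.

If $|\rho_2|\le A/2$, and in particular if $t\le1$, this holds with $1$ in place of $\beta$. The same is true if $4\nmid M$, since $\rho_2$ then makes an angle at least $\frac\pi4$ with the positive axis. In the remaining case, $t^M\ge2|\rho_2|>\delta^{-1/2}$. By (\ref{tan}),
\[
\log\tan\theta\ge M^{-1}\big(\tfrac12\log(1/\delta)-4\big).
\]
Hence $\arg\rho_2=\theta-\frac\pi4\ge c\beta$, which ends the proof.
\end{proof}

The next lemma passes from $S_0$ to $S$. We state it for arbitrary functions $z_\alpha$ and $w_\alpha\ge0$. Let $X_w\subset X$ be the space with norm given by $\|u\|_w^2=\|u\|_X^2+\sum_\alpha\|w_\alpha(L)^{1/2}P_\alpha u\|^2_{L^2}$, and let $z(L)=\sum_\alpha z_\alpha(L)P_\alpha$.

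\begin{lemma}\label{l:inv}
Let $c_0>0$, $0<\beta\le1$ and $N\ge1$. Assume that $z_\alpha/(|s_\alpha|+w_\alpha)$ is bounded and that $|s_\alpha+z_\alpha|\ge c_0\beta(|s_\alpha|+w_\alpha)$. For $\lambda\le N^2$, assume that this holds with $1$ in place of $\beta$ and that $|z_\alpha|\le1/(c_0N)$. There is $C$, depending only on $c_0$ and on the exterior problem, such that if $\beta N\ge C$, then $S+z(L):X_w\to X_w'$ has an inverse of norm at most $C/\beta$.
\end{lemma}

\begin{proof}
The operator $G=(S_0+z(L))^{-1}$ is diagonal. Inspecting its symbol for $\lambda\le N^2$ and for $\lambda>N^2$, and using $|s_\alpha|\sqrt{1+\lambda}\ge c$, we find
\begin{gather*}
\|G\|_{X_w'\to X_w}\le\frac C\beta,\qquad\|G(1+L)^{-1/2}\|_{X'\to X_w}\le C+\frac C{\beta N},\\
\|(G-S_0^{-1})(1+L)^{-1/2}\|_{X'\to X}\le\sup_{\alpha,\lambda}\frac{|z_\alpha|}{|s_\alpha+z_\alpha|\sqrt{1+\lambda}}\le\frac C{\beta N}.
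\end{gather*}
By Lemma \ref{l:S}, $1+GS_1=S_0^{-1}S+O(1/(\beta N))$ is uniformly invertible on $X$, and $GS_1:X\to X_w$ is uniformly bounded. The equation $(S+z(L))u=\varphi$ reads $u=G\varphi-GS_1u$. It has a unique solution in $X$. This solution lies in $X_w$, and $\|u\|_w\le C\|G\varphi\|_w$.
\end{proof}

\subsection{The curvature terms}

\begin{lemma}\label{l:curv}
Let $K=k$ and $\tau=k^{3/2}/N$. If $\tau$ is small enough, then
\begin{align}
\|R^2U^{(l)}\|'&\le CN^{-1}(C\tau)^{l-1},&&l\ge1,\label{R2U}\\
\|R^2P_\alpha(Y-Y^\flat)P_{\alpha'}\|'&\le CN^{-1}k^{2-(\alpha+\alpha')/2},&&\alpha,\alpha'\in\{1,2\}.\label{R2Y}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $1\le l<k$, apply Lemma \ref{l:prof} with $\phi=0$ and $r^2=1-\vt^2=l/(2k)$. We have $\|\cdot\|'\le\vt^{-k}\|\cdot\|'_\vt$, $\vt^{-k}\le e^{l/2}$ and $l/(Nr^3)\le2^{3/2}\tau$. Hence, for $\eta\ge0$,
\begin{equation}\label{real}
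k\|\Theta_l\|'+\sqrt k\,\|\partial_\eta\Phi^{(l)}\|'+\|\Phi^{(l)}\|'\le(C\tau)^le^{-\eta/(6\sqrt k)}.
\end{equation}
Next, Bochner's subordination formula reads
\[
e^{-\eta R}=\int_0^\infty e^{-sR^2}\,\frac{\eta\,e^{-\eta^2/(4s)}}{\sqrt{4\pi s^3}}\,ds ,
\]
and $\|e^{-sR^2}\|\le e^{-s}e^{s\|h^2L\|}\le1$. Differentiating twice in $\eta$ and rescaling $s$, we get $\|R^2e^{-\eta R}\|\le C\eta^{-2}$. Since $\|R^2\|\le2$,
\begin{equation}\label{ritt}
\|R^2e^{-\eta R}\|\le C(1+\eta)^{-2}.
\end{equation}

\textbf{Step 2: proof of (\ref{R2U}) for $l\ge2$.} Let $\eta\le\sqrt k$. Since $\Phi^{(l-1)}(0)=0$, (\ref{real}) gives $\|\Phi^{(l-1)}(\eta)\|\le(C\tau)^{l-1}\eta/\sqrt k$. We use this for the term $h^3\eta\Delta_1\Phi^{(l-1)}$ of $\Theta_l$. The other terms of $\cA_1\Phi^{(l-1)}$ are at most $CN^{-1}(C\tau)^{l-1}$. For $p\ge2$ we use (\ref{Ap}) and
\[
\big((1+\eta)/N\big)^p\le N^{-1}(1+\eta)^2k^{-3/2}(2\tau)^{p-1}.
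\]
Altogether, $\|\Theta_l(\eta)\|'\le CN^{-1}(C\tau)^{l-1}(1+\eta^2/\sqrt k)$. By (\ref{ritt}), the integral of $R^2e^{-\eta R}\Theta_l$ over $(0,\sqrt k)$ is at most $CN^{-1}(C\tau)^{l-1}$. By (\ref{real}) and (\ref{ritt}), the integral over $(\sqrt k,\infty)$ is at most $Ck^{-3/2}(C\tau)^l$, which has the same size.

\textbf{Step 3: proof of (\ref{R2U}) for $l=1$.} Here $\Theta_1=(-hb_0R+h^2W+\eta h^3\Delta_1)e^{-\eta R}$. By (\ref{ritt}), the first two terms contribute $O(1/N)$. Since $\int_0^\infty\eta R^2e^{-2\eta R}d\eta=\frac14$, the last one contributes
\[
\tfrac14h^3\Delta_1+\int_0^\infty\eta R^2e^{-\eta R}\,\big[h^3\Delta_1,e^{-\eta R}\big]\,d\eta .
\]
The first term is $O(1/N)$. The principal symbols of $\Delta_1$ and $L$ are scalar, so their commutator has order at most $3$, and $\|[h^3\Delta_1,h^2L]\|'\le CN^{-2}$. Therefore
\[
\|[h^3\Delta_1,R]\|'\le CN^{-2}\sum_{2j<k}jd_j\le C\sqrt k\,N^{-2}.
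\]
Duhamel's formula and (\ref{R}) give $\|[h^3\Delta_1,e^{-\eta R}]\|'\le C\sqrt k\,N^{-2}\eta\,e^{-\eta/(2\sqrt k)}$. By (\ref{ritt}), the integral is at most $CkN^{-2}\le C/N$.

\textbf{Step 4: proof of (\ref{R2Y}).} Summing (\ref{R2U}) and using $\|R^{-1}\|\le2\sqrt k$, we get
\[
\|R^qU\|'+\|R^q\widetilde U\|'\le CN^{-1}k^{1-q/2},\qquad q=-1,0,1,2 .
\]
In particular $\|R^{-1}\widetilde U\|\le C\tau$, so $\|(R-\widetilde U)^{-1}\|\le C\sqrt k$. Since $\divg P_2=0$, (\ref{Pi}) gives $\|\Pi P_{\alpha'}\|\le Ck^{1-\alpha'/2}$.

Multiply (\ref{diff}) by $R^2$ on the left and by $P_{\alpha'}$ on the right. The first four terms are at most $CN^{-1}k^{1-\alpha'/2}$. The last one becomes $h\grag R(U_{nT}+\widetilde U\Pi)P_{\alpha'}$. It is at most $CN^{-1}\sqrt k\,k^{1-\alpha'/2}$, and it is annihilated by $P_2$ on the left. This proves (\ref{R2Y}).
\end{proof}

The factor $R^2$ is removed by a summation by parts. If $A'=R^2A$, then
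\begin{equation}\label{abel}
A^{[k]}=\sum_{j<k}\Big(\sum_{0\le2q<k-j}(i\delta^2L)^q\Big)h^jA'_j,\qquad\Big|\sum_{0\le2q<k-j}(it)^q\Big|\le2\,\hat t^{\,(k-1-j)/2}.
\end{equation}
The inequality holds because $|1-it|\ge\hat t$.

\subsection{Proof of Theorems \ref{t:smooth} and \ref{t:an}}

Assume that
\begin{equation}\label{cond}
\delta k^{3/2}\le c_*\beta ,
\end{equation}
with $c_*$ small. This follows from $\delta\le\delta_k$, with $\delta_k$ as in Theorem \ref{t:an}. Indeed, if $4\mid M$, then $\delta\le1/k$ and so $\beta\ge k^{-1}\log k$.

Take $K=k$ and $N=1/\delta$. Then $\Lambda^2$ has the symbol $\hat t$ and $\tau=\delta k^{3/2}$. Since $k-1\le2m+1$, formula (\ref{abel}) gives, when $A_0=0$,
\[
\|\Lambda^{-m}A^{[k]}\Lambda^{-m}\|_{L^2\to L^2}\le2\sum_{1\le j<k}\delta^j\|\Lambda^{m-(j-1)}A'_j\Lambda^{-m}\|_{L^2\to L^2}\le2\|R^2A\|'.
\]
We apply this to $A=P_\alpha(Y-Y^\flat)P_{\alpha'}$, with $z_\alpha,w_\alpha$ as in Lemma \ref{l:symb}. By (\ref{R2Y}),
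\begin{align*}
|\langle(Z^{\delta,k}-z(L))u,v\rangle|&\le C\sum_{\alpha,\alpha'}\delta^2k^{2-(\alpha+\alpha')/2}\|\Lambda^mP_{\alpha'}u\|_{L^2}\|\Lambda^mP_\alpha v\|_{L^2}\\
&\le C\delta k^{3/2}\|u\|_w\|v\|_w .
\end{align*}
By (\ref{cond}), $\beta N\ge1/c_*$. So Lemmas \ref{l:symb} and \ref{l:inv} apply, and $S+z(L)$ has an inverse of norm at most $C/\beta$. For $c_*$ small, a Neumann series gives
\begin{equation}\label{stab}
\|(S+Z^{\delta,k})^{-1}\|_{X_w'\to X_w}\le C/\beta\le Ck .
\end{equation}
The constants involved do not depend on the data and are locally uniform in $\omega$.

As a set, $X_w=X\cap H^m_t(\Gamma)$. The approximate problem is therefore equivalent to $(S+Z^{\delta,k})u^{\delta,k}=F$ with $u^{\delta,k}\in X_w$, and it has a unique solution. By Lemma \ref{l:reg}, $u^\delta\in X_w$, and (\ref{surf}) gives
\[
(S+Z^{\delta,k})(u^\delta-u^{\delta,k})=(Z^{\delta,k}-Z^\delta)u^\delta .
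\]
Lemmas \ref{l:reg} and \ref{l:cons} and the bound (\ref{stab}) yield $\|u^\delta-u^{\delta,k}\|_X\le(Ck\delta)^{k+1}$. The well-posedness of the exterior problem gives the same bound for $\err(\delta,k)$. By our convention on constants, this proves both theorems. \qed

\subsection{Proof of Theorem \ref{t:exp}}

Let $B\ge4$, $K=k+1$ and $N=1/(B\delta)$. This time take
\[
z_1=z_2=h\big(1+(\lambda/N^2)^k\big),\qquad w_1=w_2=|z_1| .
\]
Since $s_\alpha$ is real and $\arg z_\alpha=-\frac\pi4$, the hypotheses of Lemma \ref{l:inv} hold with $\beta=1$ and an absolute constant $c_0$. If $Bk\delta$ is small, that lemma and (\ref{gev}) both apply. We have $Z_+^{\delta,k}-z(L)=\sum_{1\le j<k}h^{j+1}Y_j$, so
\begin{align*}
|\langle(Z_+^{\delta,k}-z(L))u,v\rangle|&\le C\delta\sum_{1\le j<k}(2/B)^j\|\Lambda^ju\|_{L^2}\|v\|_{L^2}\\
&\le\frac CB\,\|w_1(L)^{1/2}u\|_{L^2}\|w_1(L)^{1/2}v\|_{L^2},
\end{align*}
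with $C$ independent of $B$. Fix $B$ large and then $c$ small. Absorption follows from $\operatorname{Re}(iz_\alpha)=w_\alpha/\sqrt2$, and $S+Z_+^{\delta,k}:X_w\to X_w'$ is uniformly invertible. By Lemma \ref{l:reg}, $\|L^ku^\delta\|_{X'}\le(Ck)^{2k+1}$. The added term thus contributes at most $(Ck\delta)^{2k+1}$ to the consistency error, and we conclude as in the previous proof. \qed

\subsection{Spurious resonances: proof of Theorem \ref{t:sharp}}

\textbf{Step 1: reduction to one mode.} Let $u$ be the image by $\Rotg$ of a spherical harmonic of degree $\ell\ge1$, and let $\lambda=\ell(\ell+1)$. By separation of variables, $Su=s_*u$, where $s_*$ is continuous in $\omega$. By Lemma \ref{l:S},
\begin{equation}\label{sstar}
-s_*=\omega^{-2}\sqrt\lambda\,\big(1+O(\lambda^{-1/2})\big).
\end{equation}
On the unit sphere $\cC=-1$, and the formal solution (\ref{Pi}) is $\bH=(1-h\eta)^{-1}\psi(\eta)u$. Here $\psi$ is the scalar profile determined by
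\[
\psi''=\big(1-\kappa h^2+h^2\lambda(1-h\eta)^{-2}\big)\psi,\qquad\psi(0)=1 .
\]
By (\ref{rot}), $Y$ acts on $u$ as the scalar series $y=-(1-\kappa h^2)^{-1}\psi'(0)$. We must solve $s_*+hy^{[k]}=0$.

The equation for $\psi$ has the form (\ref{prof}), with $R^2=1+h^2\lambda$ and
\[
\cA_p=-(p+1)h^{p+2}\eta^p\lambda+\mathbf 1_{p=2}\,\kappa h^2 .
\]
Take $K=k$, $N=\sqrt\lambda$ and $[A]_d=|A|$. Then (\ref{R}) and (\ref{Ap}) hold, and the proofs of Lemma \ref{l:prof} and of (\ref{R2U}) apply without change. By (\ref{U}), $U^{(1)}=-h^3\lambda/(2R^2)$. Hence, if $k^{3/2}\lambda^{-1/2}$ is small,
\[
y=R+\frac{h^3\lambda}{2R^2}+\mathcal E,\qquad\|R^2\mathcal E\|\le Ck^{3/2}/\lambda .
\]
Let $4\mid M$ and $1\le t\le2$. We truncate the three terms using, respectively, (\ref{tail}), a geometric sum and (\ref{abel}). This gives
\begin{equation}\label{yk}
y^{[k]}=t^M\int_0^1\frac{x^M\,d\mu_2}{1-ixt}+\frac{h\,(it)^{\lfloor k/2\rfloor}}{2(1-it)}+O\big(1+k^{3/2}\lambda^{-1}t^M\big).
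\end{equation}

\textbf{Step 2: choice of the parameters.} The function
\[
\varphi(\lambda)=\frac12\log\frac{\sqrt2\,\lambda}{\omega_0^2d_M}-\frac34-\frac M{2\sqrt2\,d_M\sqrt\lambda}
\]
increases from $-\infty$ to $+\infty$. Since $d_M\sim M^{-3/2}/(2\sqrt\pi)$, its zero satisfies
\begin{equation}\label{lam}
\lambda^{-1/2}\sim\frac{13}4\sqrt{\frac2\pi}\,M^{-5/2}\log M\sim\frac{26}{\sqrt\pi}\,k^{-5/2}\log k .
\end{equation}
Near this zero, the derivative of $\varphi$ with respect to $\sqrt\lambda$ is $O(\lambda^{-1/2}\log M)$. We can therefore choose $\ell=\ell(k)$ so that $\lambda=\ell(\ell+1)$ satisfies (\ref{lam}) and $\varphi(\lambda)\to0$. For $(\xi,\zeta)\in[-1,1]^2$, define $t$, $\delta$ and $\omega$ by
\[
t^M=e^\xi\,\frac{\sqrt2\,\lambda}{\omega_0^2d_M},\qquad\delta=\sqrt{t/\lambda},\qquad\omega=\omega_0e^\zeta .
\]
Then $t>1$ for large $k$, and both $t-1$ and $\delta/d_M$ are $O(M^{-1}\log M)$. The remainder in (\ref{yk}), divided by $d_Mt^M$, is $O(k^3/\lambda)=o(1/M)$. Here and below, the estimates are uniform in $(\xi,\zeta)$.

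\textbf{Step 3: modulus and phase.} Write $1-ixt=(1-it)+it(1-x)$. We have
\[
\int_0^1x^M(1-x)\,d\mu_2=\frac{3d_M}{2M+2},\qquad\int_0^1x^M(1-x)^2\,d\mu_2=O(d_MM^{-2}).
\]
Thus (\ref{yk}) becomes
\[
hy^{[k]}=\frac{h\,d_Mt^M}{1-it}\Big(1+\frac{3(1-i)}{4M}+\frac{\pm1-i}{2\sqrt2\,d_M\sqrt\lambda}+o(1/M)\Big),
\]
with the sign $+$ for even $k$ and $-$ for odd $k$. Moreover,
\[
\arg\frac h{1-it}=\arctan t-\frac\pi4=\frac12\log t+o(1/M).
\]
By (\ref{sstar}), the continuous function $q(\xi,\zeta)=-hy^{[k]}/s_*$ therefore satisfies
\[
\log|q|=\xi+2\zeta+o(1),\qquad M\arg q=\tfrac12\xi+\varphi(\lambda)+o(1)=\tfrac12\xi+o(1).
\]
The limit map $(\xi,\zeta)\mapsto(\xi+2\zeta,\xi/2)$ is linear and invertible. By Brouwer's degree, for large $k$ there are points $(\xi_k,\zeta_k)\to(0,0)$ at which $q=1$. At these points $(S+Z^{\delta,k})u=0$. The exterior field with trace $u$ is the required solution, and (\ref{lam}) gives the asymptotics of $\delta^{(k)}$. \qed

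\appendix
\section{A technical lemma}

We use the following theorem of Boutet de Monvel \cite{BdM}, proved in detail in \cite{Le}. \emph{Let $\Gamma$ be a compact analytic Riemannian surface, let $a>0$ be small and let $s\in\R$. A function belongs to $e^{-a\sqrt{-\Delta_\Gamma}}H^s(\Gamma)$ if and only if it extends holomorphically to the Grauert tube $\Gamma_a$ with boundary values in $H^{s+1/4}(\partial\Gamma_a)$. The two norms are equivalent.} The tubes $\Gamma_a$ are smooth domains and form a basis of complex neighbourhoods of $\Gamma$.

Call a family of functions \emph{analytically bounded} if its members extend holomorphically, with a common bound, to a common complex neighbourhood of $\Gamma$.

\begin{lemma}\label{l:app}
\emph{(i)} If $\Gamma$ is analytic and $u$ ranges over an analytically bounded family of fields, then $\|e^{a\sqrt L}u\|_{L^2}\le C$ for some $a>0$.

\emph{(ii)} If $A$ is a differential operator of order at most $d$ with smooth coefficients, then $[A]_d\le C(A,K)N^d$ for $N\ge1$. If $\Gamma$ is analytic and the coefficients range over an analytically bounded family, there are $C,C_0\ge1$, independent of $K$ and $N$, such that $[A]_d\le CN^d$ for $N\ge C_0K$.
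\end{lemma}

\begin{proof}
Let $\phi$ run over an orthonormal eigenbasis of $-\Delta_\Gamma$, with eigenvalues $\lambda$. An orthonormal eigenbasis of $L$ consists of the fields $\phi n$, the fields $\lambda^{-1/2}\grag\phi$ and $\lambda^{-1/2}\Rotg\phi$ for $\lambda>0$, and finitely many harmonic fields. So (i) follows from the theorem above, applied to $u\cdot n$, $\divg u_T$ and $\rotg u_T$.

The operator $\Lambda$ is comparable to $(1+L/N^2)^{1/2}$. The first assertion of (ii) is thus the boundedness of $N^{-d}A$ between Sobolev spaces with semiclassical parameter $1/N$.

In the analytic case, let $\mathbf 1_p$ be the spectral projector of $\sqrt L$ on $[p,p+1)$. We claim that, for some $a>0$ and all integers $p,q\ge0$,
\begin{equation}\label{off}
\|\mathbf 1_pA\mathbf 1_q\|_{L^2\to L^2}\le C\big(1+\min(p,q)\big)^de^{-a|p-q|}.
\end{equation}
Suppose first that $A$ acts on scalar functions. By the Cauchy--Riemann equations, its holomorphic extension acts on the boundary values of holomorphic functions as a differential operator of order $d$ on $\partial\Gamma_a$. By the theorem, $e^{a\sqrt{-\Delta_\Gamma}}Ae^{-a\sqrt{-\Delta_\Gamma}}:H^d\to L^2$ is bounded. This gives (\ref{off}) for $p\ge q$, and the same argument for $A^*$ gives it for $p\le q$.

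For vector fields we use the eigenbasis above. Between nonharmonic fields, apply the scalar case to operators such as $\divg A\grag$; the factors $\lambda^{-1/2}$ compensate for the increase in order. A harmonic field $v$ is analytic, so (i) applies to $Av$ and $A^*v$. This proves (\ref{off}).

Finally, $x\mapsto\log\max(1,x/N)$ is $1/N$-Lipschitz, and $1+x\le2N\max(1,x/N)$. For $|s|\le2K$ and $N\ge4K/a$, we deduce
\[
\|\mathbf 1_p\Lambda^sA\Lambda^{-s-d}\mathbf 1_q\|_{L^2\to L^2}\le CN^de^{-a|p-q|/2}.
\]
Schur's test concludes the proof.
\end{proof}

\end{document}
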